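\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ecl}{\operatorname{ecl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Quasiminimal exponential fields without existential closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We collapse pseudo-exponentiation in the manner of Hrushovski. This gives
quasiminimal exponential fields with the Schanuel property in which every instance
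of Zilber's existential closedness axiom fails. Whole families of free and rotund
varieties can be left without exponential points, which answers a question of Bays
and Kirby.
\end{abstract}

\section{Introduction}

\bpk
A structure is {\em quasiminimal} if each definable subset of its universe is
countable or has countable complement. Zilber conjectured that the complex exponential
field $\C_{\exp}$ is quasiminimal, and in \cite{Z1} he built quasiminimal exponential
fields by amalgamation. His proof of quasiminimality uses {\em existential closedness},
the axiom that systems of exponential equations have solutions unless they are
overdetermined. Bays and Kirby \cite{BK} showed that weaker forms of this axiom
suffice. They asked whether an axiom of this kind is also necessary.

We show that it is not. For example, there is a quasiminimal exponential field of
cardinality continuum which satisfies all the other axioms of Zilber and in which
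$$e^{2x}+e^{y}+e^{-x-y}=x^2+y^2$$
has no solution. There is another in which this equation has exactly one solution $x$
for all but countably many $y$. In a third, existential closedness fails for every
variety to which it applies.

These are statements about abstract exponential fields, and they do not decide any
conjecture about $\C_{\exp}$. They are formulated in section~\ref{s2}.
Section~\ref{s3} reduces them to amalgamation problems, which are solved in the
remaining sections.
\epk

\section{Pseudo-exponentiation and quasiminimality}\label{s2}

\bpk\label{defs}
Let $G^n=\G_a^n\times\G_m^n$, with coordinates $(z,w)$. We write its group law
additively. An integer $r\times n$ matrix $R$ acts linearly on $z$ and by monomials on
$w$, giving a homomorphism $G^n\to G^r$. An irreducible variety $V\subseteq G^n$ is
\begin{itemize}
\item {\bf free} if neither $m\cdot z$ nor $w^m$ is constant on $V$ for any non-zero
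$m\in\Z^n$;
\item {\bf rotund} if $\dim RV\ge\rk R$ for all $R$;
\item {\bf strongly rotund} if $\dim RV>\rk R$ for all $R\neq0$.
\end{itemize}
For a tuple $z$ in an exponential field we put $\hat z=(z,e^z)$ and call this an
{\bf exponential point}.
\epk

\bpk
Zilber's axioms for an exponential field $F$ are the following.

\smallskip
ACF$_0$: $F$ is algebraically closed of characteristic $0$.

EXP: $\exp:(F,+)\to F^\times$ is a surjective homomorphism with infinite cyclic kernel
$\tau\Z$.

SCH: $\td(\hat z/\Q)\ge n$ for every $\Q$-linearly independent $z\in F^n$.

CC: for finite $X$ the exponential-algebraic closure $\ecl(X)$ is countable. (It consists
of the coordinates of non-singular solutions of square systems of exponential
polynomial equations over $X$.)

EC: if $V\subseteq G^n$ is free and rotund of dimension $n$, and $k\subseteq F$ is a
finitely generated field of definition of $V$, then $V$ has an exponential point
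generic over $k$.
\smallskip

The five axioms have exactly one model in each uncountable cardinality, and it is
quasiminimal \cite{Z1,BHHKK}. We call a model of the first four a
{\bf Schanuel field}.
\epk

\bpk\label{known}
The field $\C_{\exp}$ satisfies ACF$_0$, EXP and CC \cite{Z1}. A proof of SCH has
just been announced \cite{OAI}; we make no use of it. The axiom EC is open.
Exponential points are known to exist on free and rotund varieties which project
dominantly to $\G_a^n$ \cite{BM,AKM}, whose projection to $\G_a^n$ is a curve
\cite{MM}, or which are products of a linear space and a subvariety of $\G_m^n$
\cite{Ga}. Also, every exponential polynomial which is not a unit has a zero \cite{HR}.

Quasiminimality is a real restriction, since Dembner \cite{De} has found an entire
function for which it fails. It holds for complex powers, by Gallinaro and Kirby
\cite{GK}, whose proof goes through a closedness theorem. Wilkie \cite{Wi} has proposed
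an approach to $\C_{\exp}$ through analytic continuation instead.
\epk

\bpk\label{question}
Bays and Kirby \cite[\S11]{BK} prove that a model of ACF$_0$, EXP and CC is quasiminimal
if it is {\em almost $\Gamma$-closed}. This means that exponential points are Zariski
dense in all but countably many free and rotund $V\subseteq G^n$ of dimension $n$. They
deduce this from the same statement for {\em generic $\Gamma$-closedness}, which asks for
density only in suitable generic fibres of strongly rotund varieties. They leave open
whether almost $\Gamma$-closedness is necessary, and ask the following.

\smallskip
{\bf Question} (\cite[\S11.2]{BK}). Can an uncountable quasiminimal exponential field
carry a definable family $(V_p)$ of free and rotund varieties such that only countably
many $V_p$, or even none, have an exponential point?
\smallskip

Fix an uncountable cardinal $\lambda$.
\epk

\bpk\label{thA}
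{\bf Theorem A.} {\em Let $\mu:\{1,2,\ldots\}\to\{0,1,2,\ldots,\infty\}$ be any function.
There is a quasiminimal Schanuel field of cardinality $\lambda$ in which, for each $j$,
the equation
\begin{equation}\label{eq}
e^{2x}+e^{y}+e^{-x-y}=x^2+jy^2
\end{equation}
has at most $\mu(j)$ solutions $x$ for every $y$, and exactly $\mu(j)$ solutions for all
but countably many $y$.}

\smallskip
For fixed $y$, equation (\ref{eq}) describes the exponential points of a free and rotund
curve in $G^1$ (see \ref{curves}). So the case $\mu(1)=0$ answers \ref{question}.
The total space of this family of curves is strongly rotund (see \ref{indec}), so generic
$\Gamma$-closedness fails too. Varying $\mu$ gives $2^{\aleph_0}$ different first order
theories of quasiminimal Schanuel fields.
\epk

\bpk\label{thB}
{\bf Theorem B.} {\em There is a quasiminimal Schanuel field of cardinality $\lambda$
with the following property. Every free and rotund $V\subseteq G^n$ of dimension
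$n\ge1$ has a finitely generated field of definition over which no exponential point
of $V$ is generic.}

\smallskip
In the opposite direction, one can keep all the solvability results listed in
\ref{known}.
\epk

\bpk\label{thC}
{\bf Theorem C.} {\em Let $N\ge1$. There is a quasiminimal Schanuel field $F$ of
cardinality $\lambda$ in which some free and strongly rotund variety has no exponential
point, and yet:
\begin{itemize}
\item[(i)] exponential points are Zariski dense in every free and rotund
$V\subseteq G^l$ whose projection to $\G_a^l$ has dimension at most $N$ or is dense in an
affine linear subspace;
\item[(ii)] every non-unit of the ring $F[x]^E$ of (iterated) exponential polynomials in
one variable has a zero in $F$.
\end{itemize}}
\epk

\bpk
The closest earlier result is Kirby's \cite{Ki2}: there are algebraically closed fields
with surjective exponential in which non-unit exponential polynomials have zeros but EC
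fails. Quasiminimality is not part of that result.

Section~\ref{s3} adapts the arguments of \cite{Z1,Ki2,BK} to smaller amalgamation
classes. Bounding the number of copies of a minimal extension by a function $\mu$ is
Hrushovski's idea \cite{Hr}. In section~\ref{s6} we count copies up to translation. This
is modelled on the difference sequences of Baudisch, Hils, Martin-Pizarro and Wagner
\cite{BHMW}. Our classes need not be first order, so we can use algebraically independent
points and need no theorem on unlikely intersections.
\epk

\section{Admissible classes of partial exponential fields}\label{s3}

\bpk\label{setting}
{\bf The setting.} A {\em partial exponential field} is a $\Q$-subspace $A$ of a field
of characteristic $0$, with a homomorphism $\exp$ from $A$ to the multiplicative group
whose kernel is $\tau\Z\neq0$. Thus $\exp A$ is divisible and contains all roots of
unity. We write $K(A)=\Q(A,\exp A)$, and $\Kb(A)$ for its algebraic closure. An
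{\em embedding} $A\to B$ is a field embedding $K(A)\to K(B)$ which takes $A$ into $B$
and commutes with $\exp$. We call $A$ {\em finite} if it is finite-dimensional. The
$\Q$-span of the entries of a tuple $z$ is $\la z\ra$.

We fix a base $A_0=\la\tau,a_1,\ldots,a_r\ra$, $r\ge0$, where $\tau$, the $a_i$ and the
$e^{a_i}$ are algebraically independent. All partial exponential fields and subspaces
below contain $A_0$, and all embeddings fix it. Except in section~\ref{s7} we take $r=0$.

For subspaces $A,X$ with $(A+X)/A$ finite-dimensional put
$$\delta(X/A)=\td(K(A+X)/K(A))-\dim_\Q (A+X)/A,$$
and similarly for tuples. We write $A\le B$, and say that $A$ is {\em strong} in $B$, if
$\delta(z/A)\ge0$ for all tuples $z$ from $B$. A finite strong extension $B\neq A$ is
{\em minimal} if no subspace strictly between $A$ and $B$ is strong in $B$.

Note that $A_0\le B$ implies SCH for $B$. Indeed, choose the basis of $\la z\ra$ to
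extend a basis of $\la z\ra\cap A_0$, and use that linearly independent elements of
$A_0$ are algebraically independent.
\epk

\bpk\label{predim}
{\bf Fact} (\cite{Z1}, \cite[\S4]{BK}, and \cite{Ki1} for the last assertion).
{\em
\begin{itemize}
\item[(i)] $\delta$ is additive in towers and $\le$ is transitive.
\item[(ii)] Let $A\le B$ and let $d(z/A)$ be the least value of $\delta(X/A)$ for $X$
containing $z$. If $X$ attains this value then $A+X\le B$. In particular
$\delta(X/A)=0$ implies $A+X\le B$.
\item[(iii)] Let $A_0\le M$, where $M$ satisfies {\rm ACF$_0$} and {\rm EXP}. Then
$d(\cdot/A_0)$ is the dimension function of a pregeometry $\cl$ on $M$. For $A\le M$,
$d(z/A)$ is the dimension of $z$ over $A$. Closed sets are strong subfields satisfying
{\rm ACF$_0$} and {\rm EXP}, and $\ecl(X)\subseteq\cl(X)$.
\end{itemize}}

By (ii), if $B$ is minimal over $A$ and $z\in B^n\setminus A^n$ has $\delta(z/A)=0$, then
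$B=A+\la z\ra$. Also by (ii), every strong subspace of $M$ is a directed union of finite
strong subspaces.
\epk

\bpk\label{kummer}
Let $[m]$ be multiplication by $m$ on $G^n$. A variety $V$ is {\em Kummer-generic} if
$[m]^{-1}V$ is irreducible for every $m\ge1$.

\smallskip
{\bf Fact} (Kummer theory; \cite{Z2,BZ}, \cite[\S3]{BK}).
{\em
\begin{itemize}
\item[(i)] If $V$ is free then, for some $m$, every component of $[m]^{-1}V$ is
Kummer-generic.
\item[(ii)] Let $A$ be finite or a model of {\rm ACF$_0$} and {\rm EXP}. Let
$B\supseteq A$ have the same kernel, with $B/A$ finite-dimensional. Then $B$ has a basis
$b$ over $A$ with the following property. Let $f:A\to C$ be an embedding and $c$ a tuple
in $C$ such that $\hat b\mapsto\hat c$ extends $f$ to a field embedding of
$K(A)(\hat b)$. Then $b\mapsto c$ extends $f$ to an embedding $B\to C$.
\end{itemize}}

Such a $b$ is called a {\em good basis}. It follows that a finite $A$ has only countably
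many finite extensions up to isomorphism over $A$.
\epk

\bpk\label{basic}
Let $A$ be finite. A {\bf basic extension} of $A$ is $A+\Q b$, $b\notin A$, of one of
three kinds:
\begin{itemize}
\item $b\in\Kb(A)$, and $e^b$ is transcendental over $K(A)$;
\item $e^b\in\Kb(A)$, and $b$ is transcendental over $K(A)$;
\item $b$ and $e^b$ are algebraically independent over $K(A)$.
\end{itemize}
All three are strong. Any element of $\Kb(A)\setminus A$ can be taken as $b$ in the first
kind. Any element of $\Kb(A)^\times\setminus\exp A$ can be taken as $e^b$ in the second,
because no non-zero power of it lies in $\exp A$. In each case one defines $\exp$ on
$\Q b$ by choosing a coherent system of roots.

Let $A\le B$ and $A\le C$ be finite. A partial exponential field $D=B+C$ is a
{\bf free sum} over $A$ if $B\cap C=A$ and the fields $K(B)$, $K(C)$ are algebraically
independent over $K(A)$. Then $\delta(X/C)=\delta(X\cap B/A)$ whenever
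$C\subseteq X\subseteq D$. Hence $C\le D$, and symmetrically $B\le D$.
\epk

\bpk\label{freesum}
{\bf Lemma.} {\em Let $A\le B$ be minimal and $A\le C$, all finite. Then $B$ embeds
strongly in $C$ over $A$, or $B$ and $C$ have a free sum over $A$. A free sum exists
whenever $b$ and $e^b$ lie outside $\Kb(A)$ for all $b\in B\setminus A$.}

{\bf Proof.} Place $K(B)$ and $K(C)$ in one field, algebraically independently over
$K(A)$. Their common elements then lie in $\Kb(A)$.

Suppose there is $b\in(B\cap C)\setminus A$. Then $\delta(b/A)=0$, so $B=A+\Q b$, and we
may take $b$ to be a good basis. Both $\exp_B(b)$ and $\exp_C(b)$ are transcendental over
$K(A)$, as $A$ is strong in $B$ and in $C$. By \ref{kummer}, $B$ embeds in $C$.

Suppose $e^b\in\exp C$ for some $b\in B\setminus A$. Again $B=A+\Q b$. Then
$\exp B\subseteq\exp C$, so we may take $b$ to be a good basis. Choose $c\in C$ with
$e^c=e^b$. As the kernel lies in $A$, we have $c\notin A$. Hence both $b$ and $c$ are
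transcendental over $K(A)$, and $b\mapsto c$ embeds $B$ in $C$.

In these two cases $\delta(B/A)=0$, so the embedding is strong. If neither case occurs,
$\exp(b+c)=e^be^c$ is well defined on $B+C$ and has kernel $\tau\Z$. $\Box$
\epk

\bpk\label{adm}
{\bf Definition.} A class $\K$ of finite strong extensions of $A_0$ is {\bf admissible}
if:
\begin{itemize}
\item[(K1)] $A_0\in\K$, and $\K$ is closed under isomorphisms and subspaces;
\item[(K2)] $\K$ is closed under basic extensions;
\item[(K3)] whenever $B,C\in\K$ have a free sum $D$ over $A$, with $B$ minimal over $A$,
either $D\in\K$ or $B$ embeds strongly in $C$ over $A$.
\end{itemize}
\epk

\bpk\label{limit}
{\bf Lemma.} {\em Let $\K$ be admissible. There is a countable model $M\ge A_0$ of
{\rm ACF$_0$} and {\rm EXP}, of infinite dimension, such that:
\begin{itemize}
\item[(i)] all finite subspaces of $M$ belong to $\K$;
\item[(ii)] if $A\le M$ is finite and $A\le B\in\K$, then $B$ embeds strongly in $M$
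over $A$;
\item[(iii)] every isomorphism between finite strong subspaces extends to an
automorphism of $M$.
\end{itemize}}

{\bf Proof.} Every finite strong extension is a tower of minimal ones. So
\ref{freesum}, (K1) and (K3) give the amalgamation property for strong embeddings in
$\K$. By \ref{kummer} there are only countably many extensions to consider. The usual
Fra\"\i ss\'e construction yields a chain $A_0\le A_1\le\cdots$ in $\K$ whose union $M$
satisfies (i) and (ii). Property (iii) follows by back-and-forth.

Let $0\ne c\in\Kb(M)$, say $c\in\Kb(A)$ with $A\le M$ finite. After finitely many basic
extensions of $A$ we reach $B\in\K$ such that all conjugates of $c$ over $K(A)$ lie in
$B\cap\exp B$. Embedding $B$ in $M$ over $A$ shows that $c\in M\cap\exp M$. So $M$
satisfies ACF$_0$ and EXP. Basic extensions of the third kind make its dimension
infinite. $\Box$
\epk

\bpk\label{qm}
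Expand $M$ by a predicate for each orbit of $\mathrm{Aut}(M/A_0)$ on finite tuples. The
language remains countable. Call a map between subsets of $M$ a {\em partial isomorphism}
if it preserves quantifier-free formulas. Equivalently, each of its finite restrictions
extends to an automorphism.

A countable structure with an infinite-dimensional pregeometry is a {\em quasiminimal
pregeometry structure} if partial isomorphisms preserve the pregeometry and the next two
conditions hold. In them $f$ is a partial isomorphism mapping a closed set $H$ onto a
closed set $H'$.
\begin{itemize}
\item[(Q1)] If $\mathrm{dom}f=H$, $a\notin H$ and $a'\notin H'$, then $a\mapsto a'$
extends $f$ to a partial isomorphism.
\item[(Q2)] If $\mathrm{dom}f=H\cup b$ for a finite tuple $b$, and $a\in\cl(H,b)$, then
$f$ extends to a partial isomorphism defined at $a$. The same holds with
$H=H'=\emptyset$.
\end{itemize}

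{\bf Fact} (\cite{BHHKK}). {\em Let $M$ be such a structure. For every uncountable
$\lambda$ there is a structure $F$ of cardinality $\lambda$, with a pregeometry, in which
every countable subset lies in a closed substructure isomorphic to $M$ with its
pregeometry.}
\epk

\bpk
{\bf Proposition.} {\em The field $M$ of \ref{limit} is a quasiminimal pregeometry
structure.}

{\bf Proof.} Automorphisms preserve $\cl$, hence so do partial isomorphisms. Condition
(Q2) for $H=\emptyset$ holds by the choice of language.

(Q1). Let $A\le H$ be finite. Then $\delta(a/A)=d(a/A)=1$. So $A+\Q a$ is a basic
extension of the third kind and is strong in $M$. The same is true of $f(A)+\Q a'$. By
\ref{kummer}, $f|_A$ and $a\mapsto a'$ define an isomorphism between the two, and by
\ref{limit}(iii) it extends to an automorphism. Such $A$ exhaust $H$.

(Q2). Put $b'=f(b)$. Choose $X\supseteq H$ containing $a,b$ with
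$\delta(X/H)=d(a,b/H)=d(b/H)$. Then $X\le M$ and $X\subseteq\cl(H,b)$. Let $c$ be a good
basis of $X$ over $H$, and let $I$ be the ideal of $\hat c$ over $H$. Take a finite
$A\le H$ so large that $I$ has generators over $K(A)$ and
$$a,b\subseteq A+\la c\ra,\qquad c\subseteq\cl(A,b),\qquad d(b/A)=d(b/H).$$
Let $\sigma$ be an automorphism which agrees with $f$ on $A$ and on $b$. Put
$A'=\sigma A$ and $c'=\sigma c$.

Since $f$ preserves dimension, $d(b'/A')=d(b'/H')$. Hence $\cl(A',b')\cap H'=\cl(A')$. A
rational combination of $c'$ which lies in $H'$ therefore lies in $\cl(A')$, and then the
same combination of $c$ lies in $\cl(A)\subseteq H$. So $c'$ is linearly independent over
$H'$. Moreover
$$\delta(c'/H')\ge d(b'/H')=d(b/H)=\delta(c/H),$$
so $\td(\hat c'/H')\ge\td(\hat c/H)$. The point $\hat c'$ is a zero of the prime ideal
$f(I)$, and by the last inequality it is a generic zero.

By \ref{kummer}, $c\mapsto c'$ extends $f|_H$ to an embedding $g:X\to M$. It agrees with
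$\sigma$ on $A+\la c\ra$, so $g(b)=b'$. Also $\delta(gX/H')=d(b'/H')$, so $gX\le M$. Thus
$g$ maps finite strong subspaces of $X$ to strong subspaces of $M$. By \ref{limit}(iii)
it is a partial isomorphism. $\Box$
\epk

\bpk\label{general}
{\bf Theorem.} {\em Let $\K$ be admissible and $M$ as in \ref{limit}. There is a
quasiminimal Schanuel field $F$ of cardinality $\lambda$ in which every countable set
lies in a closed copy of $M$. These copies are elementary substructures of $F$.}

{\bf Proof.} Take $F$ from \ref{qm}. In $M$, tuples with the same quantifier-free type
are conjugate. So the finite maps preserving quantifier-free formulas form a
back-and-forth system, both from $F$ to itself and between $F$ and a copy of $M$. Hence
they are elementary.

Let $b$ be a finite tuple. By (Q1), applied in a copy of $M$, all elements outside the
countable set $\cl(b)$ have the same type over $b$. Thus $F$ is quasiminimal. The axioms
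ACF$_0$, EXP and SCH pass from the copies to $F$, and CC follows from
\ref{predim}(iii). $\Box$
\epk

\section{The geometry of free sums}\label{s4}

\bpk\label{thick}
For a subtorus $S\subseteq\G_m^n$ let $TS=\Lie S\times S\subseteq G^n$.

{\bf Definition.} An irreducible $X\subseteq G^n$ is {\bf thick} if it lies in a coset
of some $TS$ with $\dim X\ge\dim S\ge1$. A closed set $U\subseteq G^n$ is
{\bf indecomposable} if, over any algebraically closed field, it contains no sum $X+X'$ of
two thick varieties.

\smallskip
Let $A\subseteq B$ and $z\in B^n$. The lattice $\{m\in\Z^n:m\cdot z\in A\}$ defines a
subtorus $S$ of dimension $\dim_\Q(A+\la z\ra)/A$. The locus $X$ of $\hat z$ over
$\Kb(A)$ lies in a coset of $TS$, and
\begin{equation}\label{locus}
\delta(z/A)=\dim X-\dim S.
\end{equation}
In particular, {\em $X$ is thick if $A\le B$ and $z\notin A^n$}. If $B$ is a basic
extension and $z\notin A^n$, then $\dim S=1$ and $X$ is a coset of $\{0\}\times S$, of
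$\Lie S\times\{1\}$ or of $TS$.
\epk

\bpk\label{sum}
{\bf Lemma.} {\em Let $D=B+C$ be a free sum over $A$, and $z=b+c$ with $b\in B^n$,
$c\in C^n$.
\begin{itemize}
\item[(i)] Suppose $z\notin B^n\cup C^n$. Then the loci $X,X'$ of $\hat b,\hat c$ over
$\Kb(A)$ are thick, and $X+X'$ is contained in the locus of $\hat z$ over $\Kb(A)$.
\item[(ii)] Let $C\subseteq E\subseteq D$, and let $V$ be the locus of $\hat z$ over
$\Kb(E)$. Then $V-\hat c$ is defined over $\Kb(E\cap B)$.
\end{itemize}}

{\bf Proof.} (i) Neither $b$ nor $c$ is in $A^n$, so $X$ and $X'$ are thick. By
independence $(\hat b,\hat c)$ is generic in $X\times X'$ over $\Kb(A)$.

(ii) We have $E=(E\cap B)+C$, so $K(B)$ and $K(E)$ are algebraically independent over
$K(E\cap B)$. Now $V-\hat c$ is the locus of $\hat b$ over $\Kb(E)$. Hence it is also the
locus of $\hat b$ over $\Kb(E\cap B)$. $\Box$
\epk

\bpk\label{nonew}
For $U$ defined over $K(A_0)$ write $U(A)=\{z\in A^n:\hat z\in U\}$.

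{\bf Corollary.} {\em Let $U$ be indecomposable. Then $U(B)=U(A)$ for every basic
extension $B$ of $A$, and $U(B+C)=U(B)\cup U(C)$ for every free sum.}

{\bf Proof.} Each of the three cosets in \ref{thick} is the sum of itself and a thick
subgroup, so it is not contained in $U$. The second claim follows from
\ref{sum}(i). $\Box$
\epk

\bpk\label{copy}
{\bf Lemma.} {\em Let $B+C$ be a free sum over $A$, with $B$ minimal over $A$. Let
$V\subseteq G^n$ be free, Kummer-generic, of dimension $n$ and defined over $\Kb(A)$.
Suppose $z\in B^n$ and $z'\in C^n$ both give generic points of $V$ over $\Kb(A)$. Then
$B$ embeds strongly in $C$ over $A$.}

{\bf Proof.} By freeness $z$ is linearly independent over $A$. So $\delta(z/A)=0$ and
$B=A+\la z\ra$. For each $m$, the points $(z/m,e^{z/m})$ and $(z'/m,e^{z'/m})$ are generic
in the irreducible variety $[m]^{-1}V$. The resulting field embeddings are compatible.
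Their union embeds $B$ in $C$, strongly because $\delta(B/A)=0$. $\Box$
\epk

\section{Equations with a prescribed number of solutions}\label{s5}

\bpk\label{curves}
On $G^2$ use the coordinates $z=(x,y)$, $w=(u,v)$. Put
$$h=u^2+v+\frac1{uv},\qquad q_j=x^2+jy^2,\qquad U_j=\{h=q_j\}\subseteq G^2 .$$

{\bf Lemma.} {\em For any values of $y$ and $v\neq0$, the fibre of $U_j$ is a free,
rotund and Kummer-generic curve in $G^1$.}

{\bf Proof.} The preimage of the fibre under $[m]$ has the equation
$$m^2x^2=u^{-m}P(u^m),\qquad P(T)=T^3+(v-jy^2)T+v^{-1}.$$
The cubic $P$ has a root of odd multiplicity, and $P(0)\ne0$. So the right hand side is
not the square of a rational function of $u$, and the preimage is irreducible. Neither
$x$ nor $u$ is constant on the fibre. $\Box$

\smallskip
In particular $U_j$ is irreducible of dimension $3$.
\epk

\bpk\label{indec}
{\bf Lemma.} {\em $U_j$ is indecomposable, free and strongly rotund.}

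{\bf Proof.} Let $S$ be a one-dimensional subtorus with direction
$(a,b)\in\Z^2\setminus\{0\}$. Since $q_j(a,b)\ne0$, the function $q_j$ is non-constant on
each coset of $\Lie S$. On a coset of $S$ the three monomials of $h$ have the exponents
$2a$, $b$, $-a-b$. These are not all zero, and their combination with coefficients
$1,2,2$ vanishes. So both signs occur, one of them exactly once, and $h$ is non-constant.
Thus
\begin{equation}\label{nocoset}
U_j\mbox{ contains no coset of }\{0\}\times S\mbox{ or of }\Lie S\times\{1\}.
\end{equation}
It follows that $U_j$ maps dominantly to the surface $G^2/TS$. Hence $U_j$ is free and
strongly rotund.

Suppose $X+X'\subseteq U_j$ with $X,X'$ thick. A thick variety on which $z$ or $w$ is
constant is a whole coset of $\{0\}\times S$ or of $\Lie S\times\{1\}$, for some
non-trivial subtorus $S$. By (\ref{nocoset}), neither $z$ nor $w$ is constant on $X$ or
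on $X'$. Consider the seven functions
$$\varphi=(u^2,\ v,\ (uv)^{-1},\ x,\ y,\ q_j,\ 1).$$

Claim. They span a space of dimension at least $4$ on $X$, and likewise on $X'$.

Suppose they span at most three dimensions on $X$. If $\dim X\ge2$, their span has a
basis $1,f,g$ with $f,g$ algebraically independent. If $\dim X=1$, thickness gives
$z=z_0+s\cdot(a,b)$ with $(a,b)\in\Z^2\setminus\{0\}$ and $s$ a non-constant function.
Then $1,x,y,q_j$ already span $1,s,s^2$, which is therefore a basis. In both cases
$u^2$, $v$ and $(uv)^{-1}$ lie in a polynomial ring. They are units of this ring, as
$u^2\cdot v^2\cdot(uv)^{-2}=1$. So $w$ is constant, a contradiction which proves the
Claim.

For $p\in X$ and $p'\in X'$, the condition $p+p'\in U_j$ reads
$$u^2u'^2+vv'+(uv)^{-1}(u'v')^{-1}-2xx'-2jyy'-q_j(z)-q_j(z')=0 .$$
This says that $\varphi(p)$ and $\varphi(p')$ are orthogonal for a non-degenerate
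bilinear form in seven variables. By the Claim we have two orthogonal subspaces of
dimension at least $4$, which is impossible. $\Box$
\epk

\bpk\label{onepoint}
{\bf Lemma.} {\em {\rm (i)} $U_j(\Q\tau)=\emptyset$.

{\rm (ii)} Let $B=\la\tau,x,y\ra$, where $z=(x,y)$ and $\hat z$ is generic in $U_j$ over
$k=\Kb(\Q\tau)$. Then $U_j(B)=\{z\}$, and $U_i(B)=\emptyset$ for $i\ne j$.}

{\bf Proof.} (i) At a point of $(\Q\tau)^2$ the left side of (\ref{eq}) is algebraic, and
the right side is a rational multiple of $\tau^2$. So a solution has $q_j=0$, that is
$x=y=0$. But then the left side is $3$.

(ii) Let $z'=(x',y')=Rz+\rho\in U_i(B)$, with $R$ a rational matrix and
$\rho\in(\Q\tau)^2$. By (i), $R\neq0$. If $R$ had rank one then, $U_j$ being strongly
rotund, the locus of $\hat z'$ over $k$ would be a coset of some $TS$. This contradicts
(\ref{nocoset}), so $R$ is invertible.

The fields $k(z)$ and $k(e^z)$ each have transcendence degree $2$ over $k$, and together
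they have transcendence degree $3$. So their algebraic closures meet in a field of
transcendence degree at most $1$. This field contains $q_j(z)$ and $q_i(z')$, which are
therefore algebraically dependent. Hence the quadratic polynomial $q_i(Rz+\rho)$ is
constant on a general conic $q_j=\mathrm{const}$, and so equals $\alpha q_j(z)+\beta$.
The linear terms give $\rho=0$, and then $\beta=0$. Consequently
$$e^{2x'}+e^{y'}+e^{-x'-y'}=\alpha\,(e^{2x}+e^{y}+e^{-x-y}).$$
Exponentials of distinct rational linear forms in $x,y$ are linearly independent over
$k$. So $\alpha=1$, and the two triples of exponents agree up to order. The only linear
relation in each triple has coefficients proportional to $1,2,2$. Hence $x'=x$ and
$y'\in\{y,-x-y\}$. Now $iy'^2=jy^2$ forces $y'=y$ and $i=j$. $\Box$
\epk

\bpk
{\bf Proof of Theorem A.} Let $\K_\mu$ be the class of finite $A\ge\Q\tau$ in which, for
all $j$ and all $y\in A$, there are at most $\mu(j)$ elements $x$ with $(x,y)\in U_j(A)$.
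Conditions (K1) and (K2) follow from \ref{onepoint}(i), \ref{indec} and \ref{nonew}.

For (K3), suppose the bound fails in $D=B+C$ for some $j$ and $y$. By \ref{nonew} every
solution $(x,y)$ lies in $B^2$ or in $C^2$. They do not all lie in $B^2$, nor all in
$C^2$. So $y\in B\cap C=A$, and there are solutions $x\in B\setminus A$ and
$x'\in C\setminus A$. As $A$ is strong, $\hat x$ and $\hat x'$ are generic over $\Kb(A)$
on the fibre of $U_j$ over $\hat y$. By \ref{curves} and \ref{copy}, $B$ embeds strongly
in $C$.

Let $F$ be given by \ref{general}. It satisfies the upper bounds. Now let
$1\le r\le\mu(j)$ be finite. Take $B$ as in \ref{onepoint}(ii) and $A=\la\tau,y\ra$. Then
$\delta(A/\Q\tau)=1$ and $\delta(B/A)=0$, so $\Q\tau\le A\le B$. By the last part of
\ref{freesum} we can form the iterated free sum $B_r$ of $r$ copies of $B$ over $A$. By
\ref{nonew} and \ref{onepoint}, $B_r$ has exactly $r$ points on $U_j$, all over $y$, and
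none on the other $U_i$. So $B_r\in\K_\mu$, and it embeds strongly in $M$.

The image of $y$ lies outside $\cl(\emptyset)$ and has at least $r$ solutions over it. By
(Q1) the same holds for every element of $F$ outside the countable set
$\cl(\emptyset)$. $\Box$
\epk

\section{The collapse}\label{s6}

\bpk\label{simple}
A variety $V\subseteq G^n$ is {\bf simple} if it is free, $\dim V=n$, and $\dim RV>\rk R$
whenever $0<\rk R<n$. A point of $V$ is {\bf regular} if it lies on no thick subvariety
of $V$ other than $V$. These notions, like Kummer-genericity, are invariant under
translation in $G^n$.

{\bf Lemma.} {\em A simple variety is not a coset of an algebraic subgroup. Its generic
points are regular.}

{\bf Proof.} A connected algebraic subgroup of $G^n$ is the product of a vector space and
a subtorus. For a free coset the subtorus is $\G_m^n$ and the vector space is non-zero,
so the dimension exceeds $n$.

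Let $X\subseteq V$ be thick, witnessed by $S$, and pass through a generic point. If
$\dim S<n$, then $X$ lies in the generic fibre of $V\to G^n/TS$. By simplicity this fibre
has dimension less than $\dim S$, a contradiction. So $\dim S=n$ and $X=V$. $\Box$
\epk

\bpk\label{config}
{\bf Definition.} A sequence $z_1,\ldots,z_l\in A^n$ is an
{\bf $(n,\kappa)$-configuration} if in some extension of $K(A)$ there are an algebraically
closed field $k$ with $\td(k/\Q)\le\kappa$, a simple Kummer-generic variety
$V_0\subseteq G^n$ over $k$, and a point $g\in G^n$, such that
$$\hat z_1+g,\ \ldots,\ \hat z_l+g$$
are algebraically independent generic points of $V_0$ over $k$.

\smallskip
We fix such data and call $V=V_0-g$ the {\em carrier}. It is defined over $k(g)$, and all
$\hat z_i$ are regular points of it. Subtracting one element $a\in A^n$ from all the
$z_i$ gives an $(n,\kappa)$-configuration with carrier $V-\hat a$. We call this a
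{\em shift}.

Let $k'\supseteq k(g)$ be a field with $\td(k'/k)\le s$. Then
$\td(\hat z_1,\ldots,\hat z_l/k')\ge ln-s$, and therefore
\begin{equation}\label{most}
\hat z_i\mbox{ is generic in $V$ over }k'(\hat z_1,\ldots,\hat z_{i-1})
\mbox{ for all but at most $s$ indices }i.
\end{equation}
Put
$$m=\kappa+4n+1,\qquad t=mn(n+1),\qquad \nu(n,\kappa)=m+4t .$$
An $(n,\kappa)$-configuration of length $\nu(n,\kappa)$ is called {\bf long}.
\epk

\bpk\label{defined}
{\bf Lemma.} {\em The carrier of a long configuration is defined over the algebraic
closure of $\Q(\hat z_1,\ldots,\hat z_m)$.}

{\bf Proof.} Let $L_i$ be the algebraic closure of $\Q(\hat z_1,\ldots,\hat z_i)$. The
number $\td(k(g)/L_i)$ drops at most $\kappa+2n$ times as $i$ grows. By (\ref{most})
with $k'=k(g)$, there is $i\le m$ at which it does not drop and at which $\hat z_i$ is
generic in $V$ over $L_{i-1}k(g)$. Then $\hat z_i$ is algebraically independent from
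$k(g)$ over $L_{i-1}$. So $V$ is the locus of $\hat z_i$ over $L_{i-1}$. $\Box$
\epk

\bpk\label{small}
{\bf Lemma.} {\em Let $C\subseteq E$ be finite with $\dim_\Q E/C\le t$. Then every long
$(n,\kappa)$-configuration in $E$ has a shift whose carrier is defined over $\Kb(C)$.}

{\bf Proof.} Let $\eta$ be a basis of $E$ over $C$, and $L$ the algebraic closure of
$K(E)k(g)$. In a larger algebraically closed field choose an automorphism $\sigma$ fixing
$\Kb(C)$ such that $L$ and $\sigma L$ are algebraically independent over $\Kb(C)$. Let
$k'$ be the algebraic closure of the field generated by $k$, $g$, $\hat\eta$ and their
images under $\sigma$. Then $\td(k'/k)\le\kappa+4n+4t<\nu(n,\kappa)$. By (\ref{most}),
some $\hat z_i$ is generic in $V$ over $k'$.

Write $z_i=R\eta+c$ with $R$ a rational matrix and $c\in C^n$. Since $\sigma$ fixes
$\hat c$, the difference $\hat z_i-\sigma\hat z_i$ has coordinates in $k'$. So the variety
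$\sigma V+\hat z_i-\sigma\hat z_i$ is defined over $k'$. It is irreducible of dimension
$n$ and contains $\hat z_i$, hence it equals $V$. Thus $V-\hat z_i=\sigma(V-\hat z_i)$.
This variety is defined over $L\cap\sigma L=\Kb(C)$. $\Box$
\epk

\bpk\label{collapse}
{\bf Proposition.} {\em The class $\K$ of finite $A\ge\Q\tau$ which contain no long
configuration, for any $n$ and $\kappa$, is admissible.}

{\bf Proof.} (K1). A long configuration generates a field of transcendence degree at
least $(\nu(n,\kappa)-2)n>1$. So $\Q\tau\in\K$. The rest is clear.

(K2). Suppose a basic extension $B$ of $A\in\K$ contains a long configuration. By
\ref{small} we may assume that its carrier $V$ is defined over $\Kb(A)$. Some $z_i$ is
not in $A^n$. The locus of $\hat z_i$ over $\Kb(A)$ is a thick coset, by \ref{thick}, and
equals $V$ by regularity. This contradicts \ref{simple}.

(K3). Suppose the free sum $D=B+C$ contains a long configuration $z_1,\ldots,z_l$ with
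carrier $V$.

\smallskip
Step 1. {\em After a shift, $V$ is defined over $\Kb(B)$ or over $\Kb(C)$.}

Let $E_i=C+\la z_1,\ldots,z_i\ra$. By \ref{defined}, $V$ is defined over $\Kb(E_m)$. If
$\hat z_i$ is generic in $V$ over $\Kb(E_{i-1})$ for some $i>m$, then \ref{sum}(ii) gives
a shift defined over $\Kb(B)$.

Otherwise, consider an $i>m$ with $E_i\ne E_{i-1}$. The locus of $\hat z_i$ over
$\Kb(E_{i-1})$ is a proper subvariety of $V$, so it is not thick. By (\ref{locus}),
$\delta(E_i/E_{i-1})<0$. But $\delta(E_m/C)\le mn$ and $\delta(E_l/C)\ge0$, so there are
at most $mn$ such indices. Hence $\dim_\Q E_l/C\le mn+mn^2=t$, and \ref{small} gives a
shift defined over $\Kb(C)$.

\smallskip
Step 2. {\em After a further shift, $V$ is defined over $\Kb(A)$.}

This step does not use minimality, so by symmetry let $V$ be defined over $\Kb(C)$. As
$C\in\K$, some $z_i$ is not in $C^n$. Since $C\le D$, the locus of $\hat z_i$ over
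$\Kb(C)$ is thick, and hence is $V$. Apply \ref{sum}(ii) with $E=C$.

\smallskip
Step 3. {\em Now every $z_i$ lies in $B^n\cup C^n$.}

If not, write $z_i=b+c$ and take $X,X'$ from \ref{sum}(i), so that $X+X'\subseteq V$. The
thick varieties $X+\hat c$ and $\hat b+X'$ pass through the regular point $\hat z_i$, so
both equal $V$. It follows that $V-\hat z_i$ is closed under addition. Being Zariski
closed, it is an algebraic subgroup, contrary to \ref{simple}.

\smallskip
The configuration lies neither in $B$ nor in $C$. So it has a member in
$B^n\setminus A^n$ and a member in $C^n\setminus A^n$. Their loci over $\Kb(A)$ are
thick, hence equal to $V$. By \ref{copy}, $B$ embeds strongly in $C$ over $A$. $\Box$
\epk

\bpk
{\bf Proof of Theorem B.} Let $F$ be given by \ref{general} and \ref{collapse}. Let
$V\subseteq G^n$ be free and rotund of dimension $n$. Choose an integer $r\times n$ matrix
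$R$ of rank $r\ge1$ with $\dim RV=r$ and $r$ least possible. The Zariski closure $V_1$ of
$RV$ is then simple. By \ref{kummer} there is $p$ such that the components of
$[p]^{-1}V_1$ are Kummer-generic. They are also simple. Let $k$ be a finitely generated
field over which $V$ and all these components are defined.

Suppose the conclusion fails for $V$. Then $V$ has an infinite sequence of exponential
points $\hat z_i$ which are generic and algebraically independent over $k$. The tuples
$Rz_i/p$ give algebraically independent generic points of components of $[p]^{-1}V_1$.
Infinitely many of them lie on the same component. So $F$ contains a long configuration,
and so does a finite subspace of a copy of $M$. This contradicts \ref{limit}(i). $\Box$
\epk

\bpk
{\bf Remarks.} In this field the exponential points of any free curve in $G^1$ are all
algebraic over one finitely generated field. By SCH, the solutions of an equation such as
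$e^x=x+a$ therefore span a finite-dimensional $\Q$-space, for every $a$.

An intersection of admissible classes is admissible. So a single field can satisfy both
Theorem~B and Theorem~A with $\mu=0$.
\epk

\section{Partial existential closedness}\label{s7}

\bpk
Fix $N\ge1$ and put $n=N+4$, $\Delta=(2n+1)^2$. Let $P_0(z)$ and
$P_1(z,w),\ldots,P_{n-2}(z,w)$ be general polynomials of degree $\Delta$, all their
coefficients being algebraically independent. We take these coefficients as the $a_i$ in
\ref{setting}, and set
$$U=\{P_0=P_1=\cdots=P_{n-2}=0\}\subseteq G^n .$$
A polynomial with generic coefficients has a zero on any given variety of positive
dimension. So $U$ is non-empty, and its components have dimension at least $n+1$.
\epk

\bpk\label{generic}
{\bf Lemma.} {\em Over any algebraically closed field containing the coefficients:
\begin{itemize}
\item[(i)] the hypersurface $P_0=0$ in $\G_a^n$ contains no sum of two infinite sets, and
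in particular no line;
\item[(ii)] the fibres of $U\to\G_a^n$ have dimension at most $2$;
\item[(iii)] if $\dim S=s\ge1$, then $U$ meets each coset of $TS$ in dimension at most
$\max(0,2s-n+1)$.
\end{itemize}}

{\bf Proof.} (i) From two infinite sets we can pick $2n+1$ points each so that the
$\Delta$ sums are distinct. Vanishing at these sums imposes $\Delta$ independent linear
conditions on polynomials of degree at most $\Delta$. The chosen points generate a field
of transcendence degree at most $2n(2n+1)<\Delta$. So a polynomial satisfying the
conditions has algebraically dependent coefficients.

(ii), (iii). Let $Z$ be a coset of $\{0\}\times\G_m^n$ or of $TS$. It is defined over a
field of transcendence degree at most $2n$. Let $i\ge1$ and let $Z'$ be a component of
positive dimension of $Z\cap\{P_0=\cdots=P_{i-1}=0\}$. Some coordinate $f$ is
non-constant on $Z'$, so $1,f,\ldots,f^\Delta$ are linearly independent there. Hence
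vanishing on $Z'$ imposes more than $2n$ independent linear conditions on $P_i$. The
coefficients of $P_i$ are algebraically independent over those of
$P_0,\ldots,P_{i-1}$, so $P_i$ does not vanish on $Z'$.

Thus each of $P_1,\ldots,P_{n-2}$ lowers the dimension as long as it is positive. In (ii)
we start from dimension at most $n$. In (iii), by (i), we start from dimension at most
$2s-1$. $\Box$
\epk

\bpk\label{large}
{\bf Corollary.} {\em Let $X\subseteq U$ be thick, witnessed by $S$. Then
$\dim S\ge n-1$, and the projection of $X$ to $\G_a^n$ has dimension greater than $N$.
The set $U$ is indecomposable, and its components are free and strongly rotund.}

{\bf Proof.} For $s=\dim S$ we have $s\le\dim X\le2s-n+1$, so $s\ge n-1$. By
\ref{generic}(ii) the projection of $X$ has dimension at least $n-3>N$. Now
\ref{generic}(i) shows that $U$ is indecomposable.

By \ref{generic}(iii), the image of a component of $U$ under a matrix of rank $r\ge1$ has
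dimension at least $\min(n+1,2r)>r$. The case $r=1$ gives freeness. $\Box$
\epk

\bpk
{\bf Proof of Theorem C.} The elements of $A_0$ are linear forms in the indeterminates
$\tau,a_i$. So for $z\in A_0^n$, the value $P_0(z)$ is the constant coefficient of $P_0$
plus terms of degree at least $2$ in these indeterminates. Hence $U(A_0)=\emptyset$. By
\ref{large} and \ref{nonew}, the class $\K$ of finite $A\ge A_0$ with $U(A)=\emptyset$ is
admissible. Let $M$ and $F$ be given by \ref{general}. The components of $U$ have no
exponential point in $F$. It suffices to prove (i) and (ii) for $M$.

\smallskip
(i) Let $V$ be as in the statement and $Z\subset V$ a proper closed subset, both defined
over $K(A)$ for a finite $A\le M$. Take a generic point $(b,w)$ of $V$ over $\Kb(A)$.
Define $B=A+\la b\ra$ by $e^b=w$ and a coherent choice of roots. It is a partial
exponential field because $V$ is free, and $A\le B$ because $V$ is rotund.

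Suppose $z\in U(B)$. Then $z\notin A^n$, so the locus of $\hat z$ over $\Kb(A)$ is a thick
subvariety of $U$. As $z$ is an affine function of $b$, the projection of this locus to
$\G_a^n$ has dimension at most $N$ or is dense in an affine subspace. By \ref{large} and
\ref{generic}(i) both are impossible. So $B\in\K$. Embedding $B$ in $M$ over $A$ gives an
exponential point of $V\setminus Z$.

\smallskip
(ii) The class of all finite strong extensions of $A_0$ is admissible. Let $M^*$ and
$F^*$ be the corresponding fields. The construction of $B$ in (i) shows that $F^*$
satisfies EC, so it is one of Zilber's fields. By \ref{limit}(ii), applied along a chain
exhausting $M$, we may assume $M\le M^*$.

Let $f\in M[x]^E$ be a non-unit. By the normal form for exponential polynomials
\cite{vdD} it remains a non-unit over $F^*$. In Zilber's fields every non-unit
exponential polynomial has a zero, by D'Aquino, Macintyre and Terzo \cite{DMT} and Shkop
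\cite{Sh}. As $M^*$ is elementary in $F^*$, there is a zero $t_1\in M^*$.

Represent $f$ by a term with parameters in a finite $A\le M$. Let $t_1,t_2,\ldots,t_p$ be
the values at $t_1$ of the variable and of the other subterms, in order of construction.
Put $B_0=A$, $B_i=A+\la t_1,\ldots,t_i\ra$ and $B=B_p$. Since $t_i\in K(B_{i-1})$ for
$i\ge2$,
$$\delta(B_1/B_0)\le1,\qquad\delta(B_i/B_{i-1})\le0\quad(i\ge2).$$
Call $i$ {\em exceptional} if $t_i\notin B_{i-1}$ and $e^{t_i}\in\Kb(B_{i-1})$. At an
exceptional index the corresponding inequality is strict. As $\delta(B/A)\ge0$, there is
at most one exceptional index.

Suppose $z\in U(B)$, and let $E=A+\la z\ra$. By \ref{thick} and \ref{large},
$\dim_\Q E/A\ge n-1\ge2$. The spaces $E\cap B_i$ grow by at most one dimension at a time.
Let $E'$ be the one of codimension $2$ in $E$. One of the two jumps between $E'$ and $E$
occurs at an index $i$ which is not exceptional. An element of
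$(E\cap B_i)\setminus B_{i-1}$ then has exponential transcendental over $K(B_{i-1})$, and
so over $K(E')$. Hence the locus of $\hat z$ over $\Kb(E')$ has positive dimension. It
lies in a coset of some $TS$ with $\dim S=2$. Since $n\ge5$, this contradicts
\ref{generic}(iii).

Thus $B\in\K$. An embedding of $B$ in $M$ over $A$ takes $t_1$ to a zero of $f$. $\Box$
\epk

\bpk
{\bf Problem.} Does quasiminimality of $\C_{\exp}$ imply that $\C_{\exp}$ is generically
$\Gamma$-closed?

By Theorem~C, a proof would need some property of the complex exponential beyond the
axioms of a Schanuel field and the solvability results in \ref{known}.
\epk

\end{document}
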